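\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[subsection]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newenvironment{pf}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf $L^2$ Extension of Jets from H\"ormander's Estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\noindent{\small{\bf Abstract.} We give a short proof of Popovici's $L^2$
extension theorem for $k$-jets along a closed submanifold of a weakly
pseudoconvex K\"ahler manifold. Its main tools are H\"ormander's estimate and
the Schwarz lemma. It uses no induction on $k$, no twisted curvature
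inequality and no earlier extension theorem. We minimize an energy over
approximate extensions, and bound the minimum by the norm of the jet plus a
small multiple of the minimum on a slightly larger set. The printed form of
Popovici's theorem also allows singular subvarieties, and lets the constant
depend on fewer data than ours does. We show by examples that both of these
further assertions are false.}

\subsection{Introduction}\label{S:intro}

The theorem of Ohsawa and Takegoshi ([OT87]), in the geometric form due to
Manivel ([Man93]), extends holomorphic sections from a submanifold with an
$L^2$ bound. Popovici ([Pop05]) stated a version in which the transversal
derivatives up to a given order $k$ are prescribed as well. The purpose of
this note is to obtain the jet theorem directly from the ordinary $L^2$
estimate for $\db$.

Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$ with a smooth
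plurisubharmonic exhaustion $\psi$, and put $X_c=\{\psi<c\}$. Let $L$ and $E$
be holomorphic bundles of ranks $1$ and $r$ with smooth Hermitian metrics. Let
$s\in H^0(X,E)$ be transverse to the zero section, so that $Y=\{s=0\}$ is a
closed submanifold of codimension $r$. Write
$L'=\Lambda^nT_X^{\star}\otimes L$. A {\it $k$-jet} is a section of
$L'\otimes{\cal O}_X/{\cal I}_Y^{k+1}$, and $J^kF$ is the $k$-jet of a
holomorphic section $F$ of $L'$.

For a $k$-jet $f$ and $j\leq k$, differentiate a local lifting of $f$ $j$ times
with the $(1,0)$-part of the Chern connection, restrict to $Y$, and project
orthogonally onto $L'\otimes S^jN^{\star}_{Y/X}$. The result is denoted by
$\nabla^jf$. (In [Pop05] a projection is made after each differentiation. We
only use formula (\ref{triang}) below, which holds under either convention.)

\begin{Def}{\rm([Pop05])} For a continuous function $\rho>0$ on $Y$, put
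\begin{align*}
|f|^2_{s,\rho,(k)}&=|f|^2+\sum_{j=1}^k
\frac{|\nabla^jf|^2}{|\Lambda^r(ds)|^{2j/r}\rho^{2(r+j)}},\\
\|f\|^2_{s,\rho,(k)}&=\int_Y|f|^2_{s,\rho,(k)}\,|\Lambda^r(ds)|^{-2}\,dV_{Y,\omega}.
\end{align*}
\end{Def}

\noindent Any $\rho$ will do for us. Popovici's choice is
$\rho(y)^{-1}=\|Ds_y^{-1}\|\sup_{\Omega}(\|D^2s\|+\|Ds\|)$.

\begin{The}\label{main}{\bf (Main theorem)} Let $k\geq0$. Suppose that the form
$$\Theta_k:=i\Theta(L)+(r+k)\,\ddb\log|s|^2$$
is semipositive on $X\setminus Y$, and that for some continuous $\alpha\geq1$
we have there
$$\mbox{\rm(a)}\quad\Theta_k\geq\alpha^{-1}\frac{\{i\Theta(E)s,s\}}{|s|^2},
\qquad\qquad\mbox{\rm(b)}\quad|s|\leq e^{-\alpha}.$$
Let $\Omega\Subset X$ be open. Choose $c_*$ with $\Omega\subset\{\psi\leq c_*\}$
and an open neighbourhood $U\Subset X$ of $Y\cap\{\psi\leq c_*\}$. Let $M$ be
the $C^l$ norm of $i\Theta(L)$ on $U$, where $l=\max(k-1,0)$.

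Then for every $f\in H^0(X,L'\otimes{\cal O}_X/{\cal I}_Y^{k+1})$ there is
$F\in H^0(X,L')$ with $J^kF=f$ and
\begin{equation}\label{est}
\int_{\Omega}\frac{|F|^2}{|s|^{2r}(-\log|s|)^2}\,dV_{X,\omega}
\leq C_0\,e^{C_0M}\,\|f\|^2_{s,\rho,(k)}.
\end{equation}
The constant $C_0$ depends only on $k$ and on the geometric data
$X,\omega,\psi,E,s,\rho,c_*,U$. It is independent of $L$, $\alpha$ and $f$.
\end{The}

\noindent{\bf Explanations.} (i) The curvature hypotheses, the jet norm and the
integral estimated are those of the main theorem of [Pop05]. The statement
printed there asserts more in two respects, and we do not prove it in that form
because it is false in both.

First, its constant is said to depend only on $r$, $k$, $E$ and
$\sup_{\Omega}\|i\Theta(L)\|$. Section \ref{S:const} shows that it must also
depend on $s$, on $\omega$, on the curvature of $L$ outside $\Omega$ and,
already for $k=2$, on more than the supremum of that curvature. (If $\Omega$
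contains $Y\cap\{\psi\leq c_*\}$, one can of course take $U=\Omega$.) Second,
$s$ is allowed there to be only generically transverse. Section \ref{S:sing}
gives such an $s$, and a $1$-jet of finite norm, for which the left side of
(\ref{est}) is infinite for every extension.

For $k=0$ the printed statement is true. It is the Ohsawa--Takegoshi--Manivel
theorem, which [Pop05] quotes. We neither use that theorem nor recover its
universal constant.

(ii) The proof in [Pop05] is an induction on $k$, and so needs the curvature
hypotheses for the orders $j<k$ too. They do not follow from the hypotheses for
$k$. Indeed, blow up the origin of the ball $\{|z|<1/e\}\subset\C^2$, let $Y$ be
the exceptional curve, give $E={\cal O}(Y)$ the metric with $|s|=|z|$, and take
$L=E^{k+1}$, $\alpha=1$. Then $i\Theta(E)\leq0$, and
$\Theta_j=(k-j)\,i\Theta(E)$ is semipositive for $j=k$ but for no $j<k$. Our
proof uses $\Theta_k$ alone.

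\medskip

Popovici's argument starts from the case $k=0$, repeats the twisted
$\db$-estimate at each order, and controls the derivatives of the previous
extension through the exponential map, a Rauch-type theorem and G\aa rding's
lemma. Rao and Zhang ([RZ21]) generalized his statement to other denominators.
For jets whose lower order terms vanish, universal estimates were found by
Demailly ([Dem16]) and, on pseudoconvex domains, optimal ones by Hosono
([Hos17]). McNeal and Varolin ([MV17]) treat jets along hypersurfaces. For $k=0$
on pseudoconvex domains, Chen ([Che11], [Che26]) gave short proofs from
H\"ormander's estimate. There a holomorphic extension to a tube around $Y$ is
available at the outset, which is not so in the present setting.

The closest earlier argument is that of Cao, Demailly and Matsumura ([CDM17]).
They truncate a smooth extension, solve $\db$ up to an error, and make the error
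smooth by solving $\db$ locally. We borrow all three operations. Their
approximate solutions may be unbounded, and they conclude, without an estimate,
from Grauert's direct image theorem and the Hausdorff property of cohomology.
This requires $X$ to be holomorphically convex, and they leave the weakly
pseudoconvex case open.

The new step here is to apply these operations to an almost {\it optimal}
approximate extension. By the Schwarz lemma a thin tube around $Y$ then carries
only a small fraction of the energy, and this fraction can be absorbed. Section
\ref{S:ingr} recalls the $L^2$ estimates. Section \ref{S:proof} proves the key
inequality, lemma \ref{key}, and section \ref{S:final} deduces the theorem from
it. The last two sections contain the counterexamples and play no part in the
proof.

\subsection{Ingredients}\label{S:ingr}

We use H\"ormander's estimate in a local and in a global form.

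\begin{Prop}\label{loc}{\rm([H\"or90, theorem 4.4.2])} Let
$B\subset\{|z|<R\}\subset\C^n$ be a ball, $\varphi$ a plurisubharmonic function
on $B$, and $\beta$ a $\db$-closed $(0,1)$-form in $L^2(B,e^{-\varphi})$. Then
$\beta=\db u$ with
$\int_B|u|^2e^{-\varphi}\leq(1+R^2)^2\int_B|\beta|^2e^{-\varphi}$.
\end{Prop}

Put $\sigma=\log|s|^2$. By (b), $\sigma\leq-2\alpha\leq-2$. On $X\setminus Y$
we have the usual inequality
\begin{equation}\label{PL}
\ddb\sigma\geq-\{i\Theta(E)s,s\}/|s|^2.
\end{equation}
The global form allows a remainder. It is an untwisted case of
[Dem16, proposition 3.12], and we include the standard proof.

\begin{Lem}\label{glob} On $Z=X_c\setminus Y$, give $L$ a smooth metric whose
curvature is at least $i\gamma\wedge\bar\gamma$, for a smooth $(1,0)$-form
$\gamma$. Let $\beta=\bar\gamma\wedge a+b$ be a $\db$-closed $L$-valued
$(n,1)$-form, with $a,b,\beta$ in $L^2$ for this metric. For every $t>0$ one can
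write
$$\beta=\db u+v,\qquad\|u\|^2+t\|v\|^2\leq\|a\|^2+t\|b\|^2.$$
If $b=0$, one can take $v=0$.
\end{Lem}

\begin{pf} Suppose first that the K\"ahler metric is complete on $Z$. Let
$\xi\in{\rm Dom}\,\db^{\star}$ and let $\xi_1$ be its projection onto
$\ker\db$, so that $\db^{\star}\xi_1=\db^{\star}\xi$. The
Bochner--Kodaira--Nakano inequality gives
$\|(\bar\gamma\wedge\cdot)^{\star}\xi_1\|\leq\|\db^{\star}\xi\|$. Hence
\begin{align*}
|\langle\beta,\xi\rangle|=|\langle\beta,\xi_1\rangle|
&\leq\|a\|\,\|\db^{\star}\xi\|+\|b\|\,\|\xi\|\\
&\leq(\|a\|^2+t\|b\|^2)^{1/2}(\|\db^{\star}\xi\|^2+t^{-1}\|\xi\|^2)^{1/2},
\end{align*}
and the Riesz representation theorem provides $u$ and $v$.

In general, as in [Dem82], let
$\omega'=K\omega-\ddb\log(c-\psi)-\ddb\log|\sigma|$. By (\ref{PL}), for large
$K$ this is a K\"ahler metric on $Z$ in which the exhaustion
$\log|\sigma|-\log(c-\psi)$ has bounded gradient, so it is complete. Enlarging
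the metric preserves the $L^2$ norms of $(n,0)$-forms and decreases those of
$(n,1)$-forms. We may therefore solve for $\omega+\omega'/j$ and take a weak
limit as $j\to\infty$. If $b=0$, take another weak limit as $t\to\infty$.
\end{pf}

If $u,v,\beta$ are locally $L^2$ on all of $X_c$, as they will be below, the
equation $\beta=\db u+v$ holds across $Y$. Indeed, cutting off a test form near
$Y$ at scale $\delta$ causes an error $O(\delta^{-1}\int_{|s|<\delta}|u|)$. This
tends to $0$ by the Cauchy--Schwarz inequality, since the tube has volume
$O(\delta^2)$.

\subsection{Proof of theorem \ref{main}}\label{S:proof}

Fix $c_*<c_0<c_{\infty}\leq c_0+1$ with $Y\cap\{\psi\leq c_{\infty}\}\subset U$.
Cover this compact set by finitely many coordinate polydiscs $P_{\nu}(1)$, such
that the coordinates $z=(z',z'')\in\C^r\times\C^{n-r}$ are defined near the
closed concentric polydisc $\overline{P_{\nu}(5)}\subset U$ and $Y=\{z'=0\}$
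there. On these charts $|s|$ is comparable to $|z'|$. Choose
$\theta_{\nu}\in C_c^{\infty}(P_{\nu}(1))$ and $0<\varepsilon_0<1$ such that
$\sum\theta_{\nu}=1$ near
$$T=\{\psi\leq c_{\infty},\ |s|\leq\varepsilon_0\}.$$
Put
$$m=r+k,\qquad
N=\int_{Y\cap U}|f|^2_{s,\rho,(k)}|\Lambda^r(ds)|^{-2}\,dV_{Y,\omega}<\infty.$$
The letter $C$ denotes varying constants of the form $C_0e^{C_0M}$, with $C_0$
as in the theorem. Integrals over subsets of $X$ are taken with respect to
$dV_{X,\omega}$.

\medskip

\noindent{\bf Local liftings and a smooth extension.}

\begin{Lem}\label{local} {\rm(i)} On $P_{\nu}(4)$, $L'$ has a holomorphic frame
$e$ such that $\log|e|^2$ has $C^k$ norm at most $C_0(1+M)$.

\noindent{\rm(ii)} On $P_{\nu}(3)$, $f$ has a holomorphic lifting $\hat f_{\nu}$
with $|\hat f_{\nu}|^2\leq CN$.

\noindent{\rm(iii)} Let $x\in P_{\nu}(2)$, and let $\delta>0$ be less than a
fixed small constant. If $G$ is a holomorphic section of $L'$ on the geodesic
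ball $B(x,\delta)$ and $J^kG=0$, then
$$|G(x)|^2\leq C\,\delta^{-2n-2k-2}\,|s(x)|^{2k+2}\int_{B(x,\delta)}|G|^2.$$
\end{Lem}

\begin{pf} (i) Let ${\cal B}$ be the Banach space of closed real $(1,1)$-forms
on $P_{\nu}(5)$ of class $C^l$ with finite $C^l$ norm. Each of them is
$\ddb\varphi$ for a real distribution $\varphi$, and $\varphi\in C^{l+1}$
because $\Delta\varphi\in C^l$. Thus $\ddb$ maps the Fr\'echet space
$\{\varphi\in C^{l+1}(P_{\nu}(5),\R):\ddb\varphi\in{\cal B}\}$ onto ${\cal B}$.
By the open mapping theorem, $i\Theta(L)$ has a potential $\varphi$ whose
$C^{l+1}$ norm on $P_{\nu}(4)$ is at most $C_0M$. On a polydisc $L$ is trivial
and pluriharmonic functions are real parts of holomorphic ones, so $\varphi$ is
the weight of a holomorphic frame of $L$. Tensor this frame with
$dz_1\wedge\dots\wedge dz_n$.

(ii) Take the lifting
$\hat f_{\nu}=\sum_{|\mu|\leq k}w_{\mu}(z'')\,z'^{\mu}\,e$, where the $w_{\mu}$
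are the Taylor coefficients of $f$. By (i) and the Leibniz rule,
\begin{equation}\label{triang}
\nabla^jf=\Big(j!\sum_{|\mu|=j}w_{\mu}\,(dz')^{\mu}
+\sum_{|\mu|<j}D_{j,\mu}w_{\mu}\Big)\otimes e,
\end{equation}
where the $D_{j,\mu}$ are differential operators in $z''$, of order at most $j$,
with coefficients bounded by $C$. Suppose the $w_{\mu}$ with $|\mu|<j$ are
bounded by $C\sqrt N$ on some polydisc. Cauchy's inequalities and
(\ref{triang}) then bound those with $|\mu|=j$ by $C\sqrt N$, first in $L^2$ and
then uniformly, on slightly smaller polydiscs. Do this for $j=0,\dots,k$, with
radii between $4$ and $3$.

(iii) By (i) and the mean value inequality,
$|G|^2\leq C\delta^{-2n}\int_{B(x,\delta)}|G|^2$ on $B(x,\delta/2)$. This
suffices if $|x'|\geq\lambda\delta$, for a small fixed $\lambda>0$. If
$0<|x'|<\lambda\delta$, apply the Schwarz lemma on $\{|\zeta|<\lambda\delta\}$
to $G(\zeta x'/|x'|,x'')$, which vanishes to order $k+1$ at $\zeta=0$.
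\end{pf}

Put $\tilde f=\sum\theta_{\nu}\hat f_{\nu}$. On $X_{c_{\infty}}$ we have
\begin{equation}\label{ft}
|\tilde f|^2\leq CN,\qquad|\db\tilde f|^2\leq CN|s|^{2k+2},\qquad
|\tilde f-\hat f_{\nu}|^2\leq CN|s|^{2k+2}\ \mbox{ in }P_{\nu}(2).
\end{equation}
Outside $T$ this follows from (ii). On $T\cap P_{\nu}(2)$, write
$\tilde f-\hat f_{\nu}=\sum_{\nu'}\theta_{\nu'}(\hat f_{\nu'}-\hat f_{\nu})$ and
$\db\tilde f=\sum_{\nu'}\db\theta_{\nu'}\wedge(\hat f_{\nu'}-\hat f_{\nu})$, and
apply (iii) to the differences.

\medskip

\noindent{\bf The weight.} Multiply the metric of $L$ by $|\sigma|\,|s|^{-2m}$,
and write
$$\|u\|_c^2=\int_{X_c}|u|^2\,|\sigma|\,|s|^{-2m}.$$
Pointwise norms will always refer to the original metric. By (a) and
(\ref{PL}), $\Theta_k+\tau\,\ddb\sigma\geq0$ for $\tau=1/\alpha$. This also
holds for $\tau=0$, hence for the intermediate value $\tau=1/|\sigma|$. The
curvature of the new metric on $X\setminus Y$ is therefore
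\begin{equation}\label{curv}
\Theta_k+\frac{\ddb\sigma}{|\sigma|}+\frac{i\partial\sigma\wedge\db\sigma}{\sigma^2}
\ \geq\ \frac{i\partial\sigma\wedge\db\sigma}{\sigma^2}.
\end{equation}
Polar coordinates in $z'$ show that a holomorphic section $G$ has $J^kG=0$ if
and only if $|G|^2|s|^{-2m}$ is locally integrable, with or without the factor
$|\sigma|$. They also give, for $0<\varepsilon\leq1$,
\begin{equation}\label{polar}
\int_{X_{c_{\infty}}\cap\{|s|<\varepsilon\}}|\sigma|^3\,|s|^{2k+2-2m}\leq C\varepsilon,
\qquad\int_{X_{c_{\infty}}}\frac1{|s|^{2r}(\log|s|)^2}\leq C.
\end{equation}

\medskip

\noindent{\bf Improving an approximate extension.} Fix $t\geq1$. For
$c_0\leq c\leq c_{\infty}$ put
$$A(c)=\inf_F\big(\|F-\tilde f\|_c^2+t\,\|\db F\|_c^2\big),$$
where $F$ runs over the locally $L^2$ sections of $L'$ on $X_c$ and $\db F$ is
taken in the sense of distributions. The choice $F=\tilde f$ gives
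$A(c)\leq CtN<\infty$, by (\ref{ft}) and (\ref{polar}). Our aim is to remove
the factor $t$.

\begin{Lem}\label{key} Let $p=2n+2k+4$. For $c_0\leq c<c+d\leq c_{\infty}$ and
$0<\varepsilon\leq\varepsilon_0$,
$$A(c)\leq C\varepsilon^{-2m-1}N+C\varepsilon\,d^{-p}\big(N+A(c+d)\big),$$
with $C$ independent of $t,c,d,\varepsilon$.
\end{Lem}

\begin{pf} Let $F$ be a section on $X_{c+d}$ whose energy
${\cal E}=\|F-\tilde f\|^2_{c+d}+t\|\db F\|^2_{c+d}$ is finite.

{\it Step 1: from $L^2$ bounds to pointwise bounds.} Cover
$T\cap\{\psi\leq c\}$ by coordinate balls $B_i$ whose radius is a small fixed
multiple of $d$, so that each doubled ball $2B_i$ lies in $X_{c+d}$ and in
$P_{\nu}(2)$ for the chart $\nu$ in which it is taken. Choosing the centres in a
maximal separated net, we get a covering of bounded multiplicity and nonnegative
$\chi_i\in C_c^{\infty}(B_i)$ with $\sum\chi_i=1$ on $T\cap\{\psi\leq c\}$ and
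$\sum|\db\chi_i|\leq C/d$.

Proposition \ref{loc}, in the frame $e$ and with $\varphi=m\log|z'|^2$, gives
sections $u_i$ on $2B_i$ such that
$$\db u_i=\db F,\qquad\int_{2B_i}|u_i|^2|s|^{-2m}\leq C{\cal E}/t.$$
The sections $G_i=F-u_i$ are holomorphic, and
$$G_i-\hat f_{\nu}=(F-\tilde f)+(\tilde f-\hat f_{\nu})-u_i,\qquad
G_i-G_j=u_j-u_i.$$
The squared $L^2$ norms of these two differences for the weight
$|s|^{-2m}\geq1$ are at most $C(N+{\cal E})$ and $C{\cal E}/t$ respectively. In
particular their $k$-jets vanish. So lemma \ref{local}(iii) applies to them at
the points of $B_i$, respectively $B_i\cap B_j$, with $\delta$ a fixed multiple
of $d$.

Put $F^{\sharp}=\sum\chi_iG_i$. On $X_c\cap\{|s|<\varepsilon_0\}$ we have
$F^{\sharp}-\tilde f=\sum\chi_i(G_i-\tilde f)$ and, within $B_j$,
$\db F^{\sharp}=\sum_i\db\chi_i\wedge(G_i-G_j)$. Using (\ref{ft}) as well, we
obtain on this set
\begin{equation}\label{ptw}
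|F^{\sharp}-\tilde f|^2+t\,|\db F^{\sharp}|^2\leq Cd^{-p}(N+{\cal E})\,|s|^{2k+2}.
\end{equation}

{\it Step 2: truncation to a thin tube.} Fix a smooth $\theta:\R\to[0,1]$, equal
to $1$ on $(-\infty,1/2]$ and supported in $(-\infty,1)$, and put
$\theta_{\varepsilon}=\theta(|s|^2/\varepsilon^2)$. Then
$\db\theta_{\varepsilon}=\kappa\,\db\sigma$, where $|\kappa|\leq C$ and $\kappa$
vanishes outside $\{\varepsilon/2<|s|<\varepsilon\}$. Thus
$$\db(\theta_{\varepsilon}F^{\sharp})=\frac{\db\sigma}{\sigma}\wedge a+b,\qquad
a=\kappa\,\sigma F^{\sharp},\quad b=\theta_{\varepsilon}\,\db F^{\sharp}.$$
By (\ref{curv}) and lemma \ref{glob}, this form equals $\db u+v$ on $X_c$, with
$\|u\|_c^2+t\|v\|_c^2\leq\|a\|_c^2+t\|b\|_c^2$. Since
$\db(\theta_{\varepsilon}F^{\sharp}-u)=v$, the competitor
$\theta_{\varepsilon}F^{\sharp}-u$ gives
\begin{align*}
A(c)&\leq2\big(\|\theta_{\varepsilon}F^{\sharp}-\tilde f\|_c^2
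+\|a\|_c^2+t\|b\|_c^2\big)\\
&\leq C\int_{X_c\cap\{|s|>\varepsilon/2\}}|\tilde f|^2\,\frac{|\sigma|^3}{|s|^{2m}}\\
&\qquad+C\int_{X_c\cap\{|s|<\varepsilon\}}
\big(|F^{\sharp}-\tilde f|^2+t|\db F^{\sharp}|^2\big)\frac{|\sigma|^3}{|s|^{2m}}.
\end{align*}
The first integral is at most $C\varepsilon^{-2m-1}N$, because
$|\sigma|^3\leq C/|s|$. The second is at most
$C\varepsilon d^{-p}(N+{\cal E})$, by (\ref{ptw}) and (\ref{polar}). Take the
infimum over $F$.
\end{pf}

\subsection{Final estimate}\label{S:final}

\noindent{\bf Absorption.} We use an iteration familiar from elliptic regularity
theory (cf.\ [GG82]). Let $q=p(2m+1)$. In lemma \ref{key} take
$\varepsilon=d^p\min(\varepsilon_0,2^{-q-1}/C)$. As $d\leq1$, we get, with a new
$C$,
$$A(c)\leq Cd^{-q}N+2^{-q-1}A(c+d).$$
Apply this along the levels $c_j=c_{\infty}-2^{-j}(c_{\infty}-c_0)$:
$$A(c_0)\leq CN\sum_{i<j}2^{-(q+1)i}\,2^{qi}+2^{-(q+1)j}A(c_j).$$
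Since $A(c_j)\leq CtN$, the last term tends to $0$ as $j\to\infty$. Hence
$A(c_0)\leq CN$, with $C$ independent of $t$.

For each $t\geq1$ there is therefore a section $F^t$ on $X_{c_0}$ with
$$\|F^t-\tilde f\|_{c_0}^2+t\|\db F^t\|_{c_0}^2\leq CN+1/t.$$
A weak limit of $F^t-\tilde f$ as $t\to\infty$ yields a {\it holomorphic}
section $F_0$ on $X_{c_0}$ with
\begin{equation}\label{F0}
\|F_0-\tilde f\|_{c_0}^2\leq CN.
\end{equation}
By (\ref{ft}), $|F_0-\hat f_{\nu}|^2|s|^{-2m}$ is integrable on
$X_{c_0}\cap P_{\nu}(2)$, so $J^kF_0=f$ on $X_{c_0}$. Since $c_*$ can be taken
arbitrarily large, we have also shown that $f$ extends holomorphically to every
$X_c$.

\medskip

\noindent{\bf Passage to $X$.} This is the usual Runge and Mittag-Leffler
argument.

\begin{Lem}\label{runge} Let $c<c'\leq c''$, and let $G\in H^0(X_{c'},L')$ have
$J^kG=0$. Then $G$ is a limit, for $\|\cdot\|_c$, of sections
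$G'\in H^0(X_{c''},L')$ with $J^kG'=0$.
\end{Lem}

\begin{pf} Let $\chi$ be a smooth function on $\R$, equal to $1$ on
$(-\infty,c]$ and supported in $(-\infty,c')$. For $\lambda>0$, multiply the
weighted metric by $\exp(-\lambda(e^{\psi}-e^c))$. By (\ref{curv}) the curvature
becomes at least $\lambda e^{\psi}\,i\partial\psi\wedge\db\psi$. Apply lemma
\ref{glob} on $X_{c''}\setminus Y$ to $\beta=\db(\chi(\psi)G)$, with $b=0$ and
$a=(\lambda e^{\psi})^{-1/2}\chi'(\psi)G$. The new factor is at most $1$ on the
support of $a$ and at least $1$ on $X_c$. Hence $\beta=\db u$ with
$\|u\|_{c''}<\infty$ and $\|u\|_c^2=O(1/\lambda)$. Take $G'=\chi(\psi)G-u$ and
let $\lambda\to\infty$.
\end{pf}

We may assume $f\neq0$. Put $\eta=\min(1,\|f\|_{s,\rho,(k)})>0$, fix
$b_0\in(c_*,c_0)$, and let $b_j=b_0+j$. Suppose that $F_j$ is a holomorphic
extension of $f$ to some $X_{c'}$ with $b_j<c'\leq b_j+2$, as $F_0$ is. Let $H$
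be any holomorphic extension of $f$ to $X_{b_j+2}$. Lemma \ref{runge}, applied
to $G=F_j-H$, gives an extension $F_{j+1}=H+G'$ to $X_{b_j+2}$ with
$\|F_{j+1}-F_j\|_{b_j}\leq2^{-j-1}\eta$.

The $F_j$ converge locally uniformly to a section $F\in H^0(X,L')$ with $J^kF=f$
and $\|F-F_0\|_{b_0}\leq\eta$. Finally, (\ref{ft}), (\ref{polar}) and (\ref{F0})
give
$$\int_{\Omega}\frac{|F|^2}{|s|^{2r}(\log|s|)^2}
\leq2\int_{\Omega}\frac{|\tilde f|^2}{|s|^{2r}(\log|s|)^2}
+2\|F-\tilde f\|^2_{b_0}\leq C\,\|f\|^2_{s,\rho,(k)}.$$
Theorem \ref{main} is proved.\hfill$\Box$

\subsection{The dependence of the constant}\label{S:const}

In the three examples below $X$ is the unit disc with its Euclidean metric, $E$
is trivial and flat, $L$ is trivial with a smooth subharmonic weight $\varphi$,
and $\alpha=1$. The hypotheses of theorem \ref{main} hold as soon as
$|s|\leq1/3$. Let $\Omega$ be $\{|z|<1/2\}$ or $\{1/4<|z|<1/2\}$. We identify
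sections of $L'$ with functions and write $I(F)$ for the left side of
(\ref{est}). The mean value inequality and the maximum principle give
$$I(F)\gtrsim\inf_{\Omega}e^{-\varphi}\cdot\sup_{|z|\leq1/3}|F(z)|^2.$$
Implied constants are independent of the parameter $\delta\to0^+$. In each
example $\nabla^jf=0$ for $1\leq j\leq k$, so $\rho$ plays no role.

\begin{Ex}{\rm (Dependence on $s$.) Take $k=1$, $\varphi=0$ and
$s=z(z-\delta)/6$. Let $f$ be the jet of the constant $0$ at $0$ and of the
constant $1$ at $\delta$. Then $\|f\|^2_{s,\rho,(1)}\asymp\delta^{-2}$. The
derivative of an extension $F$ vanishes at $0$ and at $\delta$, so
$1=|F(\delta)-F(0)|\lesssim\delta^3\sup_{|z|\leq1/3}|F|$. Hence
$I(F)\gtrsim\delta^{-6}$.}\end{Ex}

\begin{Ex}{\rm (Dependence on the curvature outside $\Omega$, and on $\omega$.)
Take $k=1$, $s=z/3$ and
$$\varphi=\frac12\log\frac{|z-\delta|^2+\delta^2}{2\delta^2},\qquad
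f=1-\frac z{4\delta}.$$
Then $\varphi(0)=0$ and $\varphi_z(0)=-1/(4\delta)$, so $\nabla^1f=0$ and the
norm of $f$ is independent of $\delta$. But $e^{-\varphi}\geq\delta$ on
$\Omega$, so $I(F)\gtrsim\delta\,|F'(0)|^2\asymp\delta^{-1}$. When $\Omega$ is
the annulus, the curvature on $\Omega$ is $O(\delta^2)$. When $\Omega$ is the
disc, replacing $\omega$ by $\delta^{-2}\omega$ makes the curvature uniformly
bounded on $X$, and changes neither $I(F)$ nor the norm of $f$.}\end{Ex}

\begin{Ex}{\rm (The supremum of the curvature is not enough.) Take $k=2$,
$s=z/3$ and
$$\varphi=3|z|^2+{\rm Re}(z^2)\log(|z|^2+\delta^2),\qquad f=1+z^2\log\delta.$$
The functions $\varphi$ are uniformly bounded, and $0<\varphi_{z\bar z}<6$ on
$X$. At the origin $\varphi=\varphi_z=0$ and $\varphi_{zz}=2\log\delta$. Thus
$\nabla^1f=\nabla^2f=0$ and the norm of $f$ is independent of $\delta$, whereas
$I(F)\gtrsim(\log\delta)^2$.}\end{Ex}

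In the annulus example and in the last one, adding a bounded nonnegative
multiple of $|z|^2$ to $\varphi$ even makes $\sup_{\Omega}\|i\Theta(L)\|$
independent of $\delta$.

\subsection{The case of a singular subvariety}\label{S:sing}

Suppose now that $s$ is only generically transverse to the zero section, and
put $Y=\{s=0,\ \Lambda^r(ds)\neq0\}$, as in [Pop05]. Then (\ref{est}) can fail
for every constant.

\begin{Prop} Let $L$ and $E$ be trivial and flat on a small ball $X\subset\C^3$
centred at $0$, with $r=2$. There are a section $s$ with $|s|\leq1/e$,
transverse to the zero section outside $0$, and a polynomial $f$ with
$\|J^1f\|_{s,\rho,(1)}<\infty$ for every $\rho$, such that
$|F|^2|s|^{-4}(\log|s|)^{-2}$ is not integrable near $0$ for any holomorphic $F$
with $J^1F=J^1f$.
\end{Prop}

\noindent The curvature hypotheses hold here with $\alpha=1$, since $\log|s|^2$
is plurisubharmonic.

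\medskip

\begin{pf} Let $P$ and $Q$ be homogeneous polynomials of degrees $4$ and $8$
whose curves in $\mathbb{P}^2$ meet transversally. Their common zeros in $\C^3$
form $32$ lines $\ell=\C e_{\ell}$, with $|e_{\ell}|=1$. For a large integer
$D\geq5$, interpolation of $1$-jets at $32$ points of $\mathbb{P}^2$ gives a
homogeneous polynomial $R$ of degree $D$ with
$R\equiv\langle z,e_{\ell}\rangle^D$ modulo ${\cal I}_{\ell}^2$ for every
$\ell$. Put
$$s=\big(P(P-R),\,Q\big),\qquad f=(P-R)^2(2P+R)=2P^3-3P^2R+R^3.$$
The zero set of $s$ consists of the lines and of the curve
$\Gamma=\{P=R,\ Q=0\}$. If $z\in\Gamma$ is small and nonzero, its direction is
close to that of one of the lines. So $R(z)\neq0$, and
$|dP\wedge dQ|\asymp|z|^{10}$ dominates $|dR\wedge dQ|=O(|z|^{D+6})$. On the
lines, $|\Lambda^2(ds)|\asymp|z|^{D+10}$. Hence $s$ is transverse outside $0$ if
the ball is small.

The $1$-jet of $f$ vanishes along $\Gamma$. Along $\ell$ it equals that of
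$\langle z,e_{\ell}\rangle^{3D}$, so $\nabla^1f=0$, and
$|f|^2|\Lambda^2(ds)|^{-2}\asymp|z|^{4D-20}$ is bounded. The jet norm is
therefore finite.

Let ${\cal J}$ be the ideal sheaf generated by the two components of $s$. If
$J^1F=J^1f$, then $F-f\in{\cal J}^2$ outside $0$. As ${\cal J}$ is a complete
intersection, ${\cal O}/{\cal J}^2$ is Cohen--Macaulay of dimension $1$, and has
no nonzero section supported at $0$. Hence $F-f\in{\cal J}^2$ at $0$ too, and so
$F-f=O(|z|^{16})$ and $F=2P^3+O(|z|^{13})$. Near $0$, on a nonempty open cone
where $|P|\gtrsim|z|^4$, it follows that
$$\frac{|F|^2}{|s|^4(\log|s|)^2}\asymp\frac1{|z|^8(\log|z|)^2}.$$
This is not integrable in real dimension $6$.
\end{pf}

\vspace{2ex}

\noindent{\Large\bf References}

\vspace{1ex}

{\parindent=0pt\parskip=1ex

[CDM17] J. Cao, J.-P. Demailly, S. Matsumura --- {\it A general extension
theorem for cohomology classes on non reduced analytic subspaces} ---
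arXiv:1703.00292.

[Che11] B.-Y. Chen --- {\it A simple proof of the Ohsawa--Takegoshi extension
theorem} --- arXiv:1105.2430.

[Che26] B.-Y. Chen --- {\it The weight-lowering technique and the
Ohsawa--Takegoshi extension theorem} --- arXiv:2612.27301.

[Dem82] J.-P. Demailly --- {\it Estimations $L^2$ pour l'op\'erateur $\db$ d'un
fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete} --- Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982)
457--511.

[Dem16] J.-P. Demailly --- {\it Extension of holomorphic functions defined on
non reduced analytic subvarieties} --- arXiv:1510.05230.

[GG82] M. Giaquinta, E. Giusti --- {\it On the regularity of the minima of
variational integrals} --- Acta Math. {\bf 148} (1982) 31--46.

[H\"or90] L. H\"ormander --- {\it An Introduction to Complex Analysis in Several
Variables} --- 3rd edition, North-Holland, 1990.

[Hos17] G. Hosono --- {\it The optimal jet $L^2$ extension of Ohsawa--Takegoshi
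type} --- arXiv:1706.08725.

[Man93] L. Manivel --- {\it Un th\'eor\`eme de prolongement $L^2$ de sections
holomorphes d'un fibr\'e hermitien} --- Math. Z. {\bf 212} (1993) 107--122.

[MV17] J. D. McNeal, D. Varolin --- {\it Extension of jets with $L^2$ estimates,
and an application} --- arXiv:1707.04483.

[OT87] T. Ohsawa, K. Takegoshi --- {\it On the extension of $L^2$ holomorphic
functions} --- Math. Z. {\bf 195} (1987) 197--204.

[Pop05] D. Popovici --- {\it $L^2$ extension for jets of holomorphic sections of
a Hermitian line bundle} --- Nagoya Math. J. {\bf 180} (2005) 1--34. Our
comparisons refer to the version arXiv:math/0409170.

[RZ21] S. Rao, R. Zhang --- {\it $L^2$ extension theorem for jets with variable
denominators} --- C. R. Math. {\bf 359} (2021) 181--193.

}

\end{document}
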